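\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ov}{\overline}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title{On the leaders of the Shanks--R\'enyi prime number race}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N13, 11M26}
\keywords{Prime number races, Generalized Riemann hypothesis, explicit formula}

\begin{abstract}
The Shanks--R\'enyi problem asks, in particular, which reduced classes modulo $q$ infinitely often contain more primes up to $x$ than every other class. Kaczorowski showed under the Generalized Riemann hypothesis that the class $1$ does. Under the same hypothesis, and with no assumption on the independence or simplicity of the zeros, we show for large $q$ that so does the class of every prime $p\leq c\sqrt{q/\log q}$ not dividing $q$, and that there are $\gg q/(\log q)^3$ such classes in all. Assuming only that there are no real zeros, we also obtain infinitely many sign changes in a new family of races between a square and a non-square.
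\end{abstract}

\maketitle

\section{Introduction}
\subsection{The full race}
For $(a,q)=1$ let
\[
\pi(x;q,a):=\#\{p\leq x: p\equiv a \ (\mathrm{mod}\ q)\}.
\]
Call $a$ a \emph{leader} modulo $q$ if the set of real $x\geq 2$ for which
\[
\pi(x;q,a)>\pi(x;q,b)\qquad\text{for every reduced class } b\not\equiv a \ (\mathrm{mod}\ q)
\]
has positive lower density. The Shanks--R\'enyi problem, recorded by Knapowski and Tur\'an \cite{KT} in 1962, asks whether every ordering of the $\phi(q)$ functions $\pi(x;q,a)$ occurs for arbitrarily large $x$, and in particular whether every class comes first infinitely often. Rubinstein and Sarnak \cite{RS} answered this affirmatively under the Generalized Riemann hypothesis (GRH) together with the hypothesis (LI) that the non-negative ordinates of the zeros are linearly independent over $\mathbb{Q}$. On the same hypotheses, Harper and Lamzouri \cite{HL} determined how often a given class comes first when the number of contestants is at most a small power of $q$. Martin and Ng \cite{MN} weakened LI considerably, but they still need many ordinates that take part in no rational relation.

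Much less is known under GRH alone. In 1993 Kaczorowski \cite{Kac1} proved that the class $1$ is a leader for every $q$, and he later treated other classes and orderings for some small moduli by numerical computation \cite{Kac2,Kac3}. The class $1$ is special because its sum over zeros has a logarithmic singularity at $x=1$, as in Littlewood's theorem \cite{Lit}. For general $q$ we are not aware of any other class that has been shown to be a leader, nor of a lower bound for the number of leaders that grows with $q$. Some hypothesis on the zeros appears to be needed: Ford and Konyagin \cite{FK} showed that hypothetical zeros off the critical line can suppress an ordering in any race with three contestants.

We first settle the question, under GRH, for all small prime residues.

\begin{theorem}\label{thm small}
There is an absolute constant $c>0$ with the following property. If $q$ is sufficiently large and GRH holds for all $L(s,\chi)$ modulo $q$, then every prime $p\leq c\sqrt{q/\log q}$ not dividing $q$ is a leader modulo $q$.
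\end{theorem}

Thus the class $2$ is a leader for all large odd $q$, even when it is a square and Chebyshev's bias works against it. Among the non-squares, almost all primes in a much longer range are leaders.

\begin{theorem}\label{thm many}
Let $q$ be sufficiently large, assume GRH for all $L(s,\chi)$ modulo $q$, and let $2\leq P\leq q/(\log q)^2$. With at most
\[
O\bigg(\pi(P)\Big(\frac{P(\log q)^2}{q}\Big)^{1/2}\bigg)
\]
exceptions, every prime $p\leq P$ that does not divide $q$ and is not a square modulo $q$ is a leader modulo $q$.
\end{theorem}

\begin{corollary}\label{cor}
Under GRH, the number of leaders modulo a large integer $q$ is $\gg q/(\log q)^3$.
\end{corollary}

This is within a power of $\log q$ of the conjectured number $\phi(q)$. We do not prove that every class is a leader.

The proofs start from the very beginning of the race. When $x$ is slightly larger than a prime $p<q$, the class $p$ has the largest value of $\psi(x;q,a)$, simply because $\log p$ is the largest weight seen so far. Under GRH the normalized sums over zeros are almost periodic in $\log x$, so their values at this early moment recur. The principle of transferring such a configuration to large $x$ goes back to Littlewood \cite{Lit} and Ingham \cite{Ing}, and was developed for races by Kaczorowski \cite{Kac1,Kac2,Kac3}. The difficulty in our setting is that the margin of victory can be of order $1/p$, while the constant terms in the explicit formula depend on the class and can be of order $1$. We show that these terms are small for the classes that matter.

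\subsection{Two-way races}
Knapowski and Tur\'an \cite{KT} also asked whether the difference $\pi(x;q,a)-\pi(x;q,b)$ always changes sign infinitely often. The customary hypothesis here is \emph{Haselgrove's condition}, that no $L(s,\chi)$ modulo $q$ vanishes for $0<s<1$. Under it the answer is yes when one of the classes is $1$ \cite{KT}, and when both are squares or both are non-squares (K\'atai \cite{Kat}). Sneed \cite{Sne} verified all cases with $q\leq 100$, and reports unpublished work of Vorhauer on the class $-1$; see \cite[\S1]{MN} for this history. The remaining case is that of a square $a\neq 1$ against a non-square. The next theorem resolves it whenever $a$ is a small prime.

\begin{theorem}\label{thm two}
There is an absolute constant $C$ with the following property. Let $q$ be sufficiently large and satisfy Haselgrove's condition. Let $p<q$ be a prime not dividing $q$, and let $1\leq b<q$ with $(b,q)=1$ and $b\neq p$. If $p>c\sqrt{q/\log q}$, suppose also that $b$ is not a prime in $[p/(\log q)^C,p)$. Then
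\[
\pi(x;q,p)-\pi(x;q,b)=\Omega_+\Big(\frac{\sqrt{x}}{\log x}\Big).
\]
If $p$ is a square modulo $q$, then $\Omega_+$ may be replaced by $\Omega_\pm$, so that the difference changes sign infinitely often.
\end{theorem}

\subsection{Notation and standard facts}
The modulus $q$ is always large, and reduced classes are represented by integers $a,b\in[1,q)$. We write $\ov a\in[1,q)$ for the inverse of $a$, and $N(a)$ for the number of square roots of $a$ modulo $q$. Thus $N(a)\in\{0,N(1)\}$ and $N(1)=q^{o(1)}$. The letters $p$ and $\ell$ denote primes. Let $q_\ell$ be the largest power of $\ell$ dividing $q$ (possibly $1$), and put $r_\ell:=q/q_\ell$. We often use that $\phi(m)\geq m/2$ for a prime power $m$. Implied constants are absolute unless a subscript indicates otherwise.

A character $\chi$ modulo $q$ is induced by a primitive character $\chi^*$ of conductor $q_\chi$. For $\rho=\beta+i\gamma$ with $0<\beta<1$, let $m_\chi(\rho)$ be the order of vanishing of $L(s,\chi)$ at $\rho$, and put
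\[
\mu_{a,b}(\rho):=\sum_{\chi\neq\chi_0}\big(\ov\chi(a)-\ov\chi(b)\big)m_\chi(\rho).
\]
We call the pair $(a,b)$ \emph{tempered} if $\mu_{a,b}(\rho)=0$ whenever $\beta\neq 1/2$. Under GRH every pair is tempered. Recall that $m_\chi(\rho)=m_{\ov\chi}(1-\rho)=m_\chi(1-\ov\rho)$, and that $L(s,\chi)$ has $O(\log q(|T|+2))$ zeros $\rho$ with $|\gamma-T|\leq 1$.

We use the explicit formula in the following form, in which $\gamma_E$ is Euler's constant.

\begin{lemma}[{\cite[Theorem 12.10]{MV}}]\label{lemma explicit}
If $\chi\neq\chi_0$ and $x>1$ is not an integer, then
\begin{align*}
\psi(x,\chi^*)={}&-\lim_{T\to\infty}\sum_{|\gamma|\leq T}m_\chi(\rho)\frac{x^\rho}{\rho}-\frac12\log(x-1)-\frac{\chi(-1)}{2}\log(x+1)\\
&+\frac{L'}{L}(1,\ov{\chi^*})+\log\frac{q_\chi}{2\pi}-\gamma_E.
\end{align*}
For real $x\geq 2$ and $T\geq x$, the formula holds with the sum truncated at $T$ and an error $O((\log qT)^2)$.
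\end{lemma}

All infinite sums over zeros below are taken in this symmetric sense. Our main object is
\[
Z_a(x):=-\frac{1}{\phi(q)}\sum_{\chi\neq\chi_0}\ov\chi(a)\sum_\rho m_\chi(\rho)\frac{x^\rho}{\rho}.
\]
It is real, and by Lemma~\ref{lemma explicit} it is continuous at every non-integer $x>1$.

\section{Recurrence of an early lead}

The next lemma is a version of the principle of Littlewood, Ingham and Kaczorowski mentioned above. We include a proof because Theorem~\ref{thm two} requires it without GRH.

\begin{lemma}\label{lemma recurrence}
Let $\mathcal{P}$ be a set of tempered pairs. Suppose that there is a non-integer $x_0>1$ such that
\begin{equation}\label{criterion}
\frac{\phi(q)}{\sqrt{x_0}}\big(Z_a(x_0)-Z_b(x_0)\big)>N(a)-N(b)\qquad\text{for all }(a,b)\in\mathcal{P}.
\end{equation}
Then for some $\eta>0$, the set of $x$ satisfying
\[
\pi(x;q,a)-\pi(x;q,b)>\eta\frac{\sqrt x}{\log x}\qquad\text{for all }(a,b)\in\mathcal{P}
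\]
has positive lower density.
\end{lemma}

\begin{proof}
In this proof $q$ is fixed. For $(a,b)\in\mathcal P$ and $t>0$ with $e^t\notin\mathbb{Z}$, put
\[
G(t)=G_{a,b}(t):=\phi(q)e^{-t/2}\big(Z_a(e^t)-Z_b(e^t)\big)=-\sum_{\rho=1/2+i\gamma}\mu_{a,b}(\rho)\frac{e^{i\gamma t}}{\rho},
\]
and let $G_T$ be the part of the sum with $|\gamma|\leq T$. By expanding the square and using Fatou's lemma we get, uniformly for $u\geq0$,
\begin{equation}\label{L2}
\int_u^{u+1}|G(t)-G_T(t)|^2\md t\ll\sum_{|\gamma|,|\gamma'|>T}\frac{|\mu_{a,b}(\rho)\mu_{a,b}(\rho')|}{|\gamma\gamma'|(1+|\gamma-\gamma'|)}.
\end{equation}
The double series converges by the bound for the number of zeros in a unit interval (as in the proof of \cite[Theorem 13.5]{MV}). Hence the right side tends to $0$ as $T\to\infty$.

Let $\vartheta(x):=\phi(q)(\theta(x;q,a)-\theta(x;q,b))$. The prime number theorem for progressions gives $\phi(q)(\psi(x;q,a)-\theta(x;q,a))=(N(a)+o(1))\sqrt x$. Together with Lemma~\ref{lemma explicit}, this shows that as $x\to\infty$ through non-integers,
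\[
\vartheta(x)=\sqrt x\,\big(G(\log x)-N(a)+N(b)+o(1)\big).
\]
Termwise integration, which \eqref{L2} justifies, yields $\int_2^x\vartheta(u)\md u\ll_q x^{3/2}$. After an integration by parts we obtain $\int_2^x\vartheta(u)u^{-1}(\log u)^{-2}\md u\ll_q\sqrt x/(\log x)^2$, and partial summation then gives
\begin{equation}\label{pi and G}
\frac{\phi(q)\log x}{\sqrt x}\big(\pi(x;q,a)-\pi(x;q,b)\big)=G(\log x)-N(a)+N(b)+o(1).
\end{equation}

By \eqref{criterion} and continuity, there are $\eta_0>0$ and an interval $I\subset(0,\infty)$ of length $\lambda\in(0,1]$ on which $G_{a,b}>N(a)-N(b)+2\eta_0$ for all $(a,b)\in\mathcal P$. By \eqref{L2} we can choose $T$, and then $\epsilon>0$, such that every $\tau\geq 0$ with $\max_{|\gamma|\leq T}|e^{i\gamma\tau}-1|<\epsilon$ satisfies
\[
\sum_{(a,b)\in\mathcal P}\int_I|G_{a,b}(t+\tau)-G_{a,b}(t)|^2\md t\leq\frac{\eta_0^2\lambda}{2}.
\]
For such a $\tau$, the inequalities $G_{a,b}>N(a)-N(b)+\eta_0$ hold simultaneously on a subset of $I+\tau$ of measure at least $\lambda/2$.

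These $\tau$ are relatively dense \cite{Boh}: for some $L$, each interval of length $L$ in $[0,\infty)$ contains one. For large $X$ we may therefore arrange that $I+\tau\subset[\log X-L-1,\log X]$. The corresponding values $x=e^t$ lie in $[e^{-L-1}X,X]$ and have measure at least $\frac{\lambda}{2}e^{-L-1}X$. The lemma now follows from \eqref{pi and G}, with $\eta=\eta_0/(2\phi(q))$.
\end{proof}

\section{The sums over zeros for \texorpdfstring{$x<q$}{x<q}}

For a prime power $n=\ell^k$, the value $\chi^*(n)$ is non-zero exactly when $q_\chi\mid r_\ell$. Orthogonality modulo $r_\ell$ therefore gives
\begin{equation}\label{weights}
w(n,a):=\frac{1}{\phi(q)}\sum_{\chi}\ov\chi(a)\chi^*(n)=\frac{\one_{n\equiv a\ (\mathrm{mod}\ r_\ell)}}{\phi(q_\ell)}.
\end{equation}
Define
\begin{gather*}
A_a(x):=\sum_{\substack{n\leq x\\ (n,q)>1}}\Lambda(n)w(n,a),\qquad
B_a:=\sum_{n\leq q^4}\frac{\Lambda(n)}{n}w(n,\ov a),\\
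C_a:=\sum_{\substack{m\mid q\\ a\equiv1\ (\mathrm{mod}\ q/m)}}\Lambda(m)\frac{\phi(q/m)}{\phi(q)},
\end{gather*}
and $E_a(x):=A_a(x)+B_a+C_a$. Every term here is non-negative, and $E_a(x)$ is non-decreasing in $x$. If $a\neq1$, the sum defining $C_a$ runs over the multiples of $d_a:=q/(q,a-1)>1$ that divide $q$, and summing a geometric progression gives
\begin{equation}\label{C_a}
C_a=\frac{\Lambda(d_a)}{\phi(d_a)}.
\end{equation}
This evaluation, and sums closely related to $B_a$, also occur in Fiorilli and Martin's study \cite{FM} of the variance of a two-way race. Finally, put
\begin{align*}
S_a(x):={}&\Lambda(a)\one_{a\leq x}+E_a(x)+\frac12\log(x+1)\one_{a=q-1}\\
&+\Big(\frac12\log(x-1)-\log\frac{q}{2\pi}+\gamma_E\Big)\one_{a=1}.
\end{align*}

\begin{lemma}\label{lemma score}
If $(a,b)$ is tempered and $x\in(1,q)$ is not an integer, then
\[
Z_a(x)-Z_b(x)=S_a(x)-S_b(x)+O(1/q).
\]
\end{lemma}

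\begin{proof}
Multiply the formula of Lemma~\ref{lemma explicit} by $(\ov\chi(a)-\ov\chi(b))/\phi(q)$ and sum over $\chi\neq\chi_0$. Insert the identities
\[
-\frac{L'}{L}(1,\ov{\chi^*})=\sum_{n=1}^\infty\frac{\Lambda(n)\ov{\chi^*}(n)}{n},\qquad
\log q_\chi=\log q-\sum_{\substack{m\mid q\\ q_\chi\mid q/m}}\Lambda(m),
\]
and cut the series at $Y=q^4$. The principal character may be restored in all the finite sums, since its coefficient is zero. As $x<q$, the only $n\leq x$ congruent to $a$ modulo $q$ can be $a$ itself. By orthogonality and \eqref{weights} we find that
\[
Z_a(x)-Z_b(x)=S_a(x)-S_b(x)+\int_Y^\infty\frac{\mathrm{d}D(y)}{y},
\]
where
\[
D(y):=\frac{1}{\phi(q)}\sum_{\chi\neq\chi_0}\big(\ov\chi(a)-\ov\chi(b)\big)\psi(y,\ov{\chi^*}).
\]
For $y\geq Y$, apply the truncated explicit formula with $T=y$ to both $D(y)$ and $D(Y)$. The constant terms cancel in the difference. A zero $\rho$ appears with weight $\mu_{a,b}(1-\rho)/\phi(q)$, which vanishes unless $\beta=1/2$. Hence $D(y)-D(Y)\ll\sqrt y(\log y)^2$, and
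\[
\int_Y^\infty\frac{\mathrm{d}D(y)}{y}=\int_Y^\infty\frac{D(y)-D(Y)}{y^2}\md y\ll\frac{(\log Y)^2}{\sqrt Y}\ll\frac1q.\qedhere
\]
\end{proof}

It remains to control $E_a(x)$. The following estimates are unconditional.

\begin{lemma}\label{lemma E}
Let $2\leq x<q$.
\begin{enumerate}[label=(\alph*)]
\item For every $a$ we have $E_a(x)\ll\log\log q$.
\item If $1<a\leq x\leq\sqrt q$, then $E_a(x)\ll(x+\log q)(\log q)/q$.
\item If $a\neq 1$ and $x\leq\sqrt q$, then
\[
E_a(x)+\frac12\log(x+1)\one_{a=q-1}\leq\max\Big\{\frac12\log(x+1),\ \max_{\ell\mid q}\frac{\log\ell}{\ell-1}\Big\}+O\Big(\frac{\log q}{q^{1/10}}\Big).
\]
\item We have
\[
\sum_{\substack{p\leq x\\ p\nmid q}}E_p(x)\ll\frac{x(\log q)^2}{q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'_a$ be the part of $B_a$ with $(n,q)>1$. The other terms have $n=\ov a+jq$ with $0\leq j<q^3$, so that
\begin{equation}\label{split B}
B_a=\frac{\Lambda(\ov a)}{\ov a}+B'_a+O\Big(\frac{(\log q)^2}{q}\Big).
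\end{equation}

\smallskip
(a) We have $B'_a\leq\sum_\ell(\log\ell)/(\ell-1)^2$, so $B_a\ll1$. Also
\[
C_a\leq\sum_{m\mid q}\frac{\Lambda(m)}{\phi(m)}\ll\sum_{\ell\mid q}\frac{\log\ell}{\ell}\ll\log\log q.
\]
At most one prime has $q_\ell>\sqrt q$, and it contributes at most $2(\log x)/q_\ell\ll1$ to $A_a(x)$. For any other $\ell\mid q$, two distinct powers of $\ell$ that are congruent modulo $r_\ell$ differ by a factor greater than $r_\ell\geq\sqrt q$. So at most two powers of $\ell$ occur in $A_a(x)$, and they contribute $O((\log\ell)/\ell)$. This proves (a).

\smallskip
(b) Since $a\ov a>q$, we have $\Lambda(\ov a)/\ov a\leq x(\log q)/q$. If $\ell^k$ occurs in $B'_a$, then $a\ell^k\equiv1\ (\mathrm{mod}\ r_\ell)$, whence $\ell^k>r_\ell/x$. Therefore
\[
B'_a\leq\sum_{\ell\mid q}\frac{2\log\ell}{q_\ell}\cdot\frac{2x}{r_\ell}\leq\frac{4x\log q}{q}.
\]
If $\ell^k$ occurs in $A_a(x)$, then $\ell^k$ and $a$ are distinct integers up to $x$ that are congruent modulo $r_\ell$. This forces $q_\ell>q/x\geq\sqrt q$, which holds for at most one $\ell$. Thus $A_a(x)\leq2x(\log q)/q$. Lastly $d_a>q/x$, so $C_a\leq2x(\log q)/q$ by \eqref{C_a}.

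\smallskip
(c) Put $H=q^{1/10}$. We single out the following terms on the left side:
\begin{itemize}
\item the terms $n=\ell^k$ of $A_a(x)$ with $q_\ell\leq H$;
\item the terms $n=\ell^k$ of $B_a$ with $q_\ell\leq H$ and $n\leq H$;
\item the quantity $C_a$, counted as one term, if $d_a\leq H$;
\item the term $\frac12\log(x+1)\one_{a=q-1}$.
\end{itemize}
Fewer than ten primes have $q_\ell>H$, and $\sum_{\ell\mid q}\sum_{\ell^k>H}\ell^{-k}\log\ell\leq 2(\log q)/H$. By \eqref{C_a} and \eqref{split B}, the terms not singled out therefore add up to $O((\log q)/H)$.

A non-zero term in the list gives a congruence $va\equiv u\ (\mathrm{mod}\ q/m)$ with $m\mid q$ and $m\leq H$, where in the four cases
\[
(u,v)=(n,1),\quad(1,n),\quad(1,1),\quad(-1,1).
\]
In each case $|u|\leq\sqrt q$ and $v\leq H$, and different terms give different fractions $u/v$. If two of the terms were non-zero, the non-zero integer $uv'-u'v$ would be divisible by $q/[m,m']\geq q^{4/5}$. This is impossible, as $|uv'-u'v|\leq2q^{3/5}$. So at most one term in the list is non-zero. It is at most $(\log\ell)/(\ell-1)$ for some $\ell\mid q$ in the first and third cases, and at most $1/e<\frac12\log(x+1)$ in the second. This proves (c).

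\smallskip
(d) Write $p\ov p=1+jq$, so that $1\leq j<x$ and $1/\ov p\leq x/(jq)$. An integer is the product of a prime and a prime power in at most two ways. Hence
\[
\sum_{\substack{p\leq x\\p\nmid q}}\frac{\Lambda(\ov p)}{\ov p}\leq\frac{2x\log q}{q}\sum_{j<x}\frac1j\ll\frac{x(\log q)^2}{q}.
\]
The error term in \eqref{split B} is acceptable, and for the remaining terms we sum over all reduced $a\in(1,x]$. Let $\ell\mid q$. A given power $\ell^k\leq x$ occurs in $A_a(x)$ for at most $x/r_\ell$ values of $a$, because $a\neq\ell^k$. A given power $\ell^k\leq q^4$ occurs in $B'_a$ for at most $x\ell^k/r_\ell$ values of $a$, because $a\ell^k-1$ is a positive multiple of $r_\ell$. In both cases the total contribution of this power is at most $2x(\log\ell)/q$. Summing over $k$, and over the $O(\log q)$ primes $\ell\mid q$, gives $O(x(\log q)^2/q)$. Finally, a given $m\mid q$ occurs in $C_a$ for at most $xm/q$ values of $a$, so that
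\[
\sum_{\substack{1<a\leq x\\(a,q)=1}}C_a\leq\sum_{m\mid q}\frac{xm}{q}\cdot\frac{\Lambda(m)}{\phi(m)}\leq\frac{2x\log q}{q}.\qedhere
\]
\end{proof}

We record three consequences. For $2\leq x<q$, part (a) gives $S_1(x)<0$. For a prime $p\leq x$ not dividing $q$, we have $S_p(x)\geq\log p$. Lastly, suppose that $p\nmid q$ and $q^{1/4}\leq p<q$, and that $b$ is not one of the primes up to $p$. Then $S_b(p+\frac12)\leq\frac12\log(p+2)+O(\log\log q)$, and so
\begin{equation}\label{nonprime rivals}
S_p(p+\tfrac12)-S_b(p+\tfrac12)\geq1.
\end{equation}

\section{Small prime residues: Proof of Theorem~\ref{thm small}}\label{section small}

Let $p\leq c\sqrt{q/\log q}$ with $p\nmid q$, and put $x_0=p+\frac1{10}$. We claim that
\begin{equation}\label{margin}
S_p(x_0)-S_b(x_0)\geq\frac{1}{10p}\qquad\text{for all }b\neq p.
\end{equation}
Since $S_p(x_0)\geq\log p$ and $S_1(x_0)<0$, we may assume that $b\neq1$.

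\smallskip
\textit{Case 1}: $1<b<p$. By Lemma~\ref{lemma E}(b),
\[
S_b(x_0)\leq\log(p-1)+O\Big(\frac{(p+\log q)\log q}{q}\Big)\leq\log p-\frac1p+O\Big(\frac{c^2}{p}+\frac{(\log q)^2}{q}\Big).
\]
This is at most $\log p-1/(2p)$ if $c$ is a sufficiently small absolute constant and $q$ is large.

\smallskip
\textit{Case 2}: $b>p$. Here Lemma~\ref{lemma E}(c) bounds $S_b(x_0)$. If $p=2$, then $q$ is odd, and the maximum in that bound is $\frac12\log3.1<0.57$, whereas $\log2>0.69$. If $p\geq3$, then $(\log\ell)/(\ell-1)\leq\log2<\frac12\log(p+1.1)$, so the maximum is $\frac12\log(p+1.1)<\log p-0.3$. In both cases $S_b(x_0)\leq\log p-\frac1{10}$ for large $q$.

\smallskip
This proves \eqref{margin}. If $(p,b)$ is tempered, Lemma~\ref{lemma score} now gives
\begin{equation}\label{small criterion}
\frac{\phi(q)}{\sqrt{x_0}}\big(Z_p(x_0)-Z_b(x_0)\big)\geq\frac{\phi(q)}{20p\sqrt{x_0}}\geq\frac{\phi(q)}{q^{3/4}}>N(1)\geq N(p)-N(b).
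\end{equation}
Under GRH this holds for all $b\neq p$. Lemma~\ref{lemma recurrence}, applied to the set of all pairs $(p,b)$ with $b\neq p$, shows that $p$ is a leader. \qed

\section{Larger prime residues: Proof of Theorem~\ref{thm many}}\label{section many}

A larger prime can be beaten by a slightly smaller prime $p'$ for which $E_{p'}$ is unusually large. We show by a covering argument that this rarely happens. By Theorem~\ref{thm small} we may assume that $P\geq q^{1/4}$, and we need only consider candidates $p\geq q^{1/4}$. Put
\[
\kappa:=\Big(\frac{P(\log q)^2}{q}\Big)^{1/2},\qquad g:=\kappa\log P.
\]
Let $p_1<\dots<p_n$ be all the primes up to $P$ that do not divide $q$, and set
\[
v_i:=\one_{i>1,\ p_i-p_{i-1}\leq g}+\frac Pg\,E_{p_i}(P+1).
\]
For $h\geq1$, the number of $p\leq P$ with $p+h$ prime is $\ll(h/\phi(h))P/(\log P)^2$ by the upper bound sieve (see \cite[\S3.4]{MV}). Summing over $h\leq g$ and using Lemma~\ref{lemma E}(d), we obtain
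\begin{equation}\label{sum v}
\sum_{i=1}^nv_i\ll\frac{gP}{(\log P)^2}+\frac{P\kappa^2}{g}\ll\kappa\pi(P).
\end{equation}

Call $i$ \emph{bad} if $v_j+\dots+v_i>(i-j+1)/8$ for some $j\leq i$. Choose such an interval $[j,i]$ for the largest bad index, then do the same for the largest bad index below $j$, and so on. The chosen intervals are disjoint and cover all bad indices. By \eqref{sum v}, the number of bad indices is thus at most $8\sum_i v_i\ll\kappa\pi(P)$.

Suppose now that $i$ is not bad, and that $p=p_i\geq q^{1/4}$ is a non-square modulo $q$. Put $x_0=p+\frac12$. For $j<i$ and $k=i-j$ we have
\[
v_j+\dots+v_i\leq\frac{k+1}{8}\leq\frac k4.
\]
It follows that $E_{p_j}(x_0)\leq kg/(4P)$, and also that at least $3k/4$ of the $k$ gaps between $p_j$ and $p_i$ exceed $g$. Since $\log(p_i/p_j)\geq(p_i-p_j)/P$, we get
\[
S_p(x_0)-S_{p_j}(x_0)\geq\frac{3kg}{4P}-\frac{kg}{4P}\geq\frac{g}{2P}=\frac{\log q\log P}{2\sqrt{Pq}}\geq\frac{(\log q)^2}{q}.
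\]
All other classes $b\neq p$ are covered by \eqref{nonprime rivals}. Lemma~\ref{lemma score} therefore gives $Z_p(x_0)>Z_b(x_0)$ for every $b\neq p$. As $N(p)=0$, condition \eqref{criterion} holds for all these pairs $(p,b)$, and $p$ is a leader by Lemma~\ref{lemma recurrence}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $P=\delta q/(\log q)^2$ with a small absolute constant $\delta>0$, so that Theorem~\ref{thm many} has at most $\pi(P)/4$ exceptions. Let $\chi$ be a real non-principal character modulo $q$. Under GRH we have $\sum_{p\leq P}\chi(p)\ll\sqrt P\log q$ (see \cite[Theorem 13.7]{MV}). Hence $\chi(p)=-1$ for $(\frac12+o(1))\pi(P)$ primes $p\leq P$, and these are non-squares. So there are at least $(\frac14+o(1))\pi(P)\gg q/(\log q)^3$ leaders.
\end{proof}

\section{Two-way races: Proof of Theorem~\ref{thm two}}

Write $\Delta(x):=\pi(x;q,p)-\pi(x;q,b)$.

\smallskip
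\textit{Case 1}: $(p,b)$ is not tempered. Since $\mu_{p,b}(\rho)=\mu_{p,b}(1-\ov\rho)$, there is a zero $\rho$ with $\beta>1/2$ and $\mu_{p,b}(\rho)\neq0$. Fix $\sigma_1\in(1/2,\beta)$. For $\Re(s)>1$,
\[
\phi(q)\,s\int_1^\infty\frac{\Delta(x)}{x^{s+1}}\md x=\sum_{\chi\neq\chi_0}\big(\ov\chi(p)-\ov\chi(b)\big)\log L(s,\chi)+h(s),
\]
where $h$ is holomorphic for $\Re(s)>1/2$. By Haselgrove's condition, the right side continues analytically along the real ray $s>1/2$.

Suppose that, for one choice of sign, $x^{\sigma_1}\pm\Delta(x)\geq0$ for all large $x$. Landau's theorem \cite[Lemma 15.1]{MV} then shows that the integral is holomorphic for $\Re(s)>\sigma_1$. But the derivative of the right side has a pole at $\rho$, with residue $\mu_{p,b}(\rho)$. This contradiction proves that $\Delta(x)=\Omega_\pm(x^{\sigma_1})$, which is more than we need.

\smallskip
\textit{Case 2}: $(p,b)$ is tempered. If $p\leq c\sqrt{q/\log q}$, then \eqref{criterion} holds for this pair by \eqref{small criterion}, whose proof did not use GRH. Otherwise take $x_0=p+\frac12$. If $b$ is a prime below $p/(\log q)^C$, Lemma~\ref{lemma E}(a) gives
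\[
S_p(x_0)-S_b(x_0)\geq C\log\log q-O(\log\log q)\geq1
\]
when $C$ is large enough. For the other admissible $b$, the same lower bound is \eqref{nonprime rivals}. By Lemma~\ref{lemma score}, the left side of \eqref{criterion} is at least $\phi(q)/(2\sqrt q)>N(1)$. In both ranges of $p$, Lemma~\ref{lemma recurrence} shows that
\begin{equation}\label{positive side}
\Delta(x)>\eta\frac{\sqrt x}{\log x}
\end{equation}
on a set of positive lower density. This proves the $\Omega_+$ estimate.

Finally, let $p$ be a square, so that $N(p)\geq N(b)$, and write $G=G_{p,b}$. No $L(s,\chi)$ vanishes at $s=1/2$, so each $G_T$ has mean value zero. By \eqref{L2} it follows that
\begin{equation}\label{mean zero}
\int_0^UG(t)\md t=o(U)\qquad(U\to\infty).
\end{equation}
A set of positive lower density also has positive lower logarithmic density. Hence \eqref{pi and G} and \eqref{positive side} show that $G(t)\geq\eta$ on a set of $t$ of positive lower density. If the $\Omega_-$ estimate failed, \eqref{pi and G} would also give $G(t)\geq-o(1)$ as $t\to\infty$. These two facts contradict \eqref{mean zero}, and the proof is complete. \qed

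\section{Concluding remarks and open problems}
\begin{enumerate}
\item Every leader found here is the class of a prime smaller than $q$. A composite residue such as $6$ has no early lead of this kind to repeat. Does GRH imply that every fixed integer $a$ is a leader modulo all large $q$ coprime to $a$?

\item Heuristically, the sum in Lemma~\ref{lemma E}(d) should have order $x/\phi(q)$ for typical $q$ and $x\geq\sqrt q$. Such a bound would improve Corollary~\ref{cor} to $\gg\phi(q)/\log q$, which is close to the limit $\pi(q)$ of the argument. Reaching a positive proportion of the classes seems to need a different idea.

\item Lemma~\ref{lemma recurrence} rests on the simultaneous approximation of many ordinates, and the densities it provides are extremely small. Can one prove under GRH alone that some class leads on a set of lower logarithmic density at least $q^{-O(1)}$?
\end{enumerate}

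\end{document}
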